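\documentclass{amsart}
\usepackage{amssymb}

\newcommand\cee{\mathfrak{c}}
\newcommand\calK{\mathcal{K}}
\newcommand\cl{\operatorname{cl}}
\newcommand\offdiag{X^2\setminus\Delta}
\newcommand\orpr[2]{\langle{#1},{#2}\rangle}
\newcommand\omegaseq[2][n]{\langle{#2}_{#1}:#1\in\omega\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$P$-diagonals: metrization and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that compact Hausdorff spaces with a $P$-diagonal are metrizable
  for a class of directed sets~$P$ that contains all basic orders.
  We show, in ZFC, that the necessary condition that $P$ have
  calibre~$(\omega_1,\omega)$ is not sufficient.
  Using one instance of the Singular Cardinal Hypothesis we also show that
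  a compact space with an $M$-diagonal can have larger weight than the
  metrizable space~$M$.
\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with the question for which directed sets~$P$ all
compact spaces with a $P$-diagonal are metrizable.

Here are the definitions.
Spaces are Tychonoff, except that topologies on directed sets need not satisfy
any separation axiom.
A space~$X$ has a \emph{$P$-diagonal} if the complement of the
diagonal~$\Delta$ in~$X^2$ has a cover $\langle K_p:p\in P\rangle$ by compact
subsets that is \emph{order-preserving}: $K_p\subseteq K_q$ whenever $p\le q$.
If $P$~is the family~$\calK(M)$ of compact subsets of a space~$M$, ordered by
inclusion, then one speaks of an \emph{$M$-diagonal}.

Dow and Hart~\cite{DH} proved that compact spaces with an
$\omega^\omega$-diagonal are metrizable, which solved a problem of Cascales,
Orihuela and Tkachuk~\cite{COT}.
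Guerrero S\'anchez and Tkachuk~\cite{GST} showed that every space with an
$\omega^\omega$-diagonal has a countable network.
Feng~\cite{FengQ} obtained both results for $\calK(\mathbb{Q})$, and
Guerrero S\'anchez~\cite{GS} extended the metrization theorem to~$\calK(M)$
for all separable metrizable~$M$.

All these directed sets have \emph{calibre $(\omega_1,\omega)$}: every
uncountable subset has an infinite subset that is bounded, that is, has an
upper bound.
This condition is necessary.
Indeed, if $A\subseteq P$ is uncountable and has no infinite bounded subset,
then the finite sets
$\bigl(\{\infty\}\cup\{a\in A:a\le p\}\bigr)^2\setminus\Delta$
give a $P$-diagonal for the one-point compactification of the discrete
space~$A$.
Gartside and Morgan~\cite{GM} proved that the condition is sufficient if the
cover is required to be cofinal in~$\calK(\offdiag)$.
The problem whether cofinality can be omitted is recorded in~\cite{FengQ}.

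Our main result goes beyond the directed sets~$\calK(M)$.
Call a topology on~$P$ \emph{admissible} if it is first-countable and
\begin{quote}
  whenever $\omegaseq{p}$ converges to~$p$ and $U$~is a neighbourhood of~$p$,
  there is $q\in U$ such that $p_n\le q$ for infinitely many~$n$.
\end{quote}
Theorem~\ref{thm.main} says that compact spaces with a $P$-diagonal are
metrizable as soon as $P$~has an admissible Lindel\"of topology.
It applies to all basic orders in the sense of Solecki and
Todor\v{c}evi\'c~\cite{ST}, among them the analytic P-ideals and the P-points,
and to directed sets such as the positive cone of~$\ell_1$, which is not Tukey
reducible to any~$\calK(M)$ with $M$ separable metrizable.
The proof does not use the cube~$2^{\omega_1}$ and needs no case distinction
according to the values of $\mathfrak{b}$ and~$\mathfrak{d}$.
It does borrow two ideas: the sets~$C_p$ below are modelled on those
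of~\cite{COT}, and the final contradiction is reached as in~\cite{DH}.

The two strongest statements that one might hope for next are false.
In Theorem~\ref{thm.calibre} we construct, in ZFC, a directed set~$P$ of
calibre~$(\omega_1,\omega)$ and a non-metrizable compact space with a
$P$-diagonal.
Thus cofinality cannot be omitted from the theorem of Gartside and Morgan.
Our space is scattered of countable height and has a $P$-base, so it also
answers a question from \cite{DF} and~\cite{FengP}, discussed in~\cite{FG},
which asks whether such spaces must be countable.

The second statement is Problem~4.1 of~\cite{GS}: is $w(X)\le w(M)$ whenever
$X$~is compact and has an $M$-diagonal, with $M$~metrizable?
Feng and Gartside~\cite{FG} proved this for cofinal covers.
Theorem~\ref{thm.weight} gives a counterexample from any
cardinal~$\kappa>2^\cee$ of countable cofinality with
$\kappa^{\aleph_0}=\kappa^+$; under GCH one can take $\kappa=\aleph_\omega$.

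\section*{Some preliminaries}

A \emph{basic order}~\cite{ST} is a separable metric space with a partial
order in which any two elements $p$ and~$q$ have a least upper
bound~$p\vee q$, the operation~$\vee$ is continuous, every bounded sequence has
a convergent subsequence, and every convergent sequence has a bounded
subsequence.
Examples are $\omega^\omega$, the sets $\calK(M)$ for separable
metrizable~$M$, analytic P-ideals (see~\cite{ST}), and P-points ordered by
reverse inclusion (see~\cite{DT}).

\begin{lemma}\label{lemma.examples}
  The following directed sets have second-countable admissible topologies:
  \begin{enumerate}
  \item basic orders,
  \item positive cones of separable Banach lattices,
  \item directed sets in which every countable subset is bounded,
  \item countable products of directed sets that have such topologies.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(1) let $p_n\to p$ and $\varepsilon>0$.
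  After passing to a subsequence we may assume that $p$ and all~$p_n$ are below
  one element~$r$.
  Put $s_0=p$.
  Given $s_k\ge p$ we have $s_k\vee p_n\to s_k$, so we can choose~$n_k$, larger
  than the earlier indices, such that $s_{k+1}=s_k\vee p_{n_k}$ is within
  $\varepsilon2^{-k-1}$ of~$s_k$.
  The~$s_k$ are below~$r$, hence some subsequence converges to a point~$q$, and
  $d(p,q)\le\varepsilon$.
  Since $s_j\vee p_{n_k}=s_j$ for $j>k$, continuity gives $p_{n_k}\le q$ for
  all~$k$.

  For~(2) choose a subsequence with $\sum_k\|p_{n_k}-p\|<\varepsilon$ and let
  $q=p+\sum_k|p_{n_k}-p|$.
  For~(3) use the indiscrete topology.

  For~(4) let $p^n\to p$ in $\prod_iP_i$ and let $\prod_iU_i$ be a
  neighbourhood of~$p$, with $U_i=P_i$ for $i>k$.
  Choose infinite sets $S_0\supseteq S_1\supseteq\cdots$ and $q_i\in U_i$ such
  that $p^n_i\le q_i$ for $n\in S_i$.
  Take an infinite $S\subseteq S_k$ with $S\setminus S_i$ finite for all~$i$,
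  and for $i>k$ increase~$q_i$ so that it is also above $p^n_i$ for
  $n\in S\setminus S_i$.
  Then $\langle q_i:i\in\omega\rangle$ is above~$p^n$ for all $n\in S$.
\end{proof}

Recall that $P$~is \emph{Tukey reducible} to~$Q$ if there is $\psi:P\to Q$ such
that $\{p:\psi(p)\le q\}$ is bounded for every~$q$.
In that case a $P$-diagonal yields a $Q$-diagonal: assign to~$q$ the closure
of $\bigcup\{K_p:\psi(p)\le q\}$.
The next remark shows that our main result cannot be obtained from that
of~\cite{GS} by such a reduction.

\begin{remark}
  The positive cone~$\ell_1^+$ is not Tukey reducible to~$\calK(M)$ for any
  separable metrizable~$M$.
  Suppose that $\psi$~is a reduction and let $\mathcal{O}$ be a countable base
  for~$M$ that is closed under finite unions.
  For $O\in\mathcal{O}$ put $A_O=\{x:\psi(x)\subseteq O\}$.
  Let $L\in\calK(M)$ and let $\omegaseq{O}$ be a decreasing sequence
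  in~$\mathcal{O}$ that is a base at~$L$.
  If all $A_{O_n}$ are unbounded in the order of~$\ell_1^+$ then, by monotone
  convergence, there are finite sets $F_n\subseteq A_{O_n}$ with
  $\|\sup F_n\|>n$.
  But the union of~$L$ and the sets~$\psi(x)$, for $x\in\bigcup_nF_n$, is
  compact, so that $\bigcup_nF_n$ is bounded, a contradiction.
  Thus the countably many bounded sets~$A_O$ cover~$\ell_1^+$, and a diagonal
  argument shows that this is impossible.
\end{remark}

The two examples at the end of the paper rely on three classical results.

\begin{lemma}[Mycielski, see {\cite[Theorem~19.1]{Kechris}}]
  \label{lemma.mycielski}
  If $Q$ is a nonempty Polish space without isolated points and
  $R\subseteq Q^2$ is meagre, then there is a Cantor set $T\subseteq Q$ such that
  $\orpr q{q'}\notin R$ for all distinct $q,q'\in T$.\qed
\end{lemma}

\begin{lemma}[see {\cite[Theorem~31.1]{Kechris}}]\label{lemma.rank}
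  A well-founded Borel relation on a Polish space has countable rank.\qed
\end{lemma}

\begin{lemma}[Fodor~\cite{Fodor}]\label{lemma.fodor}
  Let $\theta$ be an infinite cardinal and for every element~$x$ of a set~$H$
  let $\Phi(x)$ be a subset of $H\setminus\{x\}$ of cardinality less
  than~$\theta$.
  Then $H$~is the union of at most~$\theta$ many sets~$G$ that are \emph{free}:
  $G\cap\Phi(x)=\emptyset$ for all $x\in G$.\qed
\end{lemma}

\section*{Cluster points in an order-preserving cover}

In this section and the next we fix a directed set~$P$ with an admissible
Lindel\"of topology, a space~$X$, and an order-preserving cover
$\langle K_p:p\in P\rangle$ of~$\offdiag$ by compact subsets.
For each~$p$ we fix a decreasing base $\langle U_n(p):n\in\omega\rangle$ of
open neighbourhoods of~$p$.
We write
$$
K[U]=\bigcup_{q\in U}K_q \qquad\text{and}\qquad C_p=\bigcap_nK[U_n(p)].
$$
A sequence $\omegaseq{z}$ in~$X^2$ is a \emph{$p$-sequence} if for every
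neighbourhood~$U$ of~$p$ all but finitely many~$z_n$ belong to~$K[U]$.
Subsequences of $p$-sequences are $p$-sequences, and a sequence that is
eventually in~$C_p$ is a $p$-sequence.

Given a $p$-sequence we can choose $q_n\to p$ such that $z_n\in K_{q_n}$ for
all but finitely many~$n$.
Admissibility therefore implies:
\begin{itemize}
\item[$(*)$] if $\omegaseq{z}$ is a $p$-sequence and $U$~is a neighbourhood
  of~$p$, then there is $q\in U$ such that $z_n\in K_q$ for infinitely many~$n$.
\end{itemize}

\begin{lemma}\label{lemma.cluster}
  Let $\omegaseq{z}$ be a $p$-sequence.
  For each~$i$ in a countable set, possibly empty, let $\varphi_i:X^2\to X^2$
  be continuous and such that $\langle\varphi_i(z_n):n\in\omega\rangle$ is a
  $p_i$-sequence.
  Then $\omegaseq{z}$ has a cluster point $z\in C_p$ such that
  $\varphi_i(z)\in C_{p_i}$ for all~$i$.
\end{lemma}

\begin{proof}
  Add the identity map, with the point~$p$, to the list of the~$\varphi_i$.
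  Enumerate the pairs $\orpr ik$, where $k\in\omega$, in order type~$\omega$.
  Apply~$(*)$ repeatedly to get infinite sets
  $S_0\supseteq S_1\supseteq\cdots$ and points $r_j\in P$ such that, if
  $\orpr ik$ is the $j$th pair, then $r_j\in U_k(p_i)$ and
  $\varphi_i(z_n)\in K_{r_j}$ for all $n\in S_j$.

  Let $S$ be an infinite set with $S\setminus S_j$ finite for all~$j$.
  As the identity is on our list, $\langle z_n:n\in S\rangle$ is eventually in
  a compact set, so it has a cluster point~$z$.
  If $\orpr ik$ is the $j$th pair then $\varphi_i(z)$ is in the closed
  set~$K_{r_j}$, hence in~$K[U_k(p_i)]$.
\end{proof}

The next lemma describes the configuration from which we shall get our
contradiction.

\begin{lemma}\label{lemma.nosequence}
  There are no sequences $\langle y_\alpha:\alpha\in\omega_1\rangle$ in~$X$
  and $\langle p_\alpha:\alpha\in\omega_1\rangle$ in~$P$ such that
  $\orpr{y_\beta}{y_\alpha}\in C_{p_\beta}$ whenever $\beta<\alpha$.
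\end{lemma}

\begin{proof}
  Assume there are.
  As $P$~is Lindel\"of there is~$p$ such that every neighbourhood of~$p$
  contains~$p_\alpha$ for uncountably many~$\alpha$.
  Hence the $p_\alpha$ converge to~$p$ along some increasing sequence of
  indices.
  We retain only these indices and rename them $0$, $1$, $2$,~\dots.

  Put $S_{-1}=\omega$.
  Given an infinite set~$S_{k-1}$ choose $n_k\in S_{k-1}$ with
  $p_{n_k}\in U_k(p)$.
  The pairs $\orpr{y_{n_k}}{y_n}$, with $n\in S_{k-1}$ and $n>n_k$, belong
  to~$C_{p_{n_k}}$, and $U_k(p)$ is a neighbourhood of~$p_{n_k}$.
  By~$(*)$ there are $r_k\in U_k(p)$ and an infinite
  $S_k\subseteq S_{k-1}\setminus(n_k+1)$ such that
  $\orpr{y_{n_k}}{y_n}\in K_{r_k}$ for all $n\in S_k$.

  Since $r_k\to p$ there are $r\in P$ and an infinite set~$T$ such that
  $r_k\le r$ for $k\in T$.
  Thus $\orpr{y_{n_k}}{y_{n_l}}\in K_r$ whenever $k<l$ are in~$T$.
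  The sequence $\langle y_{n_k}:k\in T\rangle$ lies in a projection of the
  compact set~$K_r$, so it has a cluster point~$y$.
  Taking a limit in the second coordinate we get $\orpr{y_{n_k}}y\in K_r$ for
  all $k\in T$, and then a limit in the first gives $\orpr yy\in K_r$.
  This contradicts $K_r\cap\Delta=\emptyset$.
\end{proof}

\section*{Thick sets in $X^2$}

For a countable set~$F$ of continuous real-valued functions on~$X$ we let
$$
E_F=\{\orpr ab\in X^2: f(a)=f(b)\text{ for all }f\in F\};
$$
this is a closed set.
Call a subset of~$\offdiag$ \emph{thick} if it meets every~$E_F$.
Singletons are not thick, and if a union of countably many sets is thick then
one of those sets is thick.

\begin{lemma}\label{lemma.localize}
  If $B$ is thick and $q:B\to P$ is any map, then there is $p\in P$ such that
  $\{z\in B:q(z)\in U\}$ is thick for every neighbourhood~$U$ of~$p$.
\end{lemma}

\begin{proof}
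  Otherwise $P$~is covered by open sets whose preimages under~$q$ are not
  thick.
  Countably many of these cover~$P$, so $B$~is not thick.
\end{proof}

\begin{lemma}\label{lemma.sequence}
  If $\offdiag$ is thick, then there are sequences
  $\langle y_\alpha:\alpha\in\omega_1\rangle$ in~$X$ and
  $\langle p_\alpha:\alpha\in\omega_1\rangle$ in~$P$ such that
  $\orpr{y_\beta}{y_\alpha}\in C_{p_\beta}$ whenever $\beta<\alpha$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lemma.localize} to a map~$q$ with $z\in K_{q(z)}$ for all
  $z\in\offdiag$.
  We get $m\in P$ such that $K[U_n(m)]$ is thick for all~$n$.
  Given~$F$ choose $z_n\in K[U_n(m)]\cap E_F$ for all~$n$.
  By Lemma~\ref{lemma.cluster} this $m$-sequence has a cluster point in~$C_m$,
  and that point is in~$E_F$.
  So $C_m$~is thick.

  We choose $y_\alpha$ and~$p_\alpha$ recursively.
  Once $y_\beta$ has been chosen we define continuous maps by
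  $\lambda_\beta(a,b)=\orpr{y_\beta}a$ and $\rho_\beta(a,b)=\orpr{y_\beta}b$.
  We shall make sure that every set
  $$
  B_\alpha=\{z\in C_m:\lambda_\beta(z)\in C_{p_\beta}\text{ and }
     \rho_\beta(z)\in C_{p_\beta}\text{ for all }\beta<\alpha\}
  $$
  is thick, and that $y_\alpha$ is a coordinate of a member of~$B_\alpha$.
  The latter requirement yields the conclusion of the lemma.
  The set $B_0=C_m$ is thick.

  \smallskip
  Let $\alpha$ be a limit and let $\omegaseq\alpha$ be increasing and cofinal
  in~$\alpha$.
  Given~$F$ choose $z_n\in B_{\alpha_n}\cap E_F$.
  This is an $m$-sequence and, for each $\beta<\alpha$, its images under
  $\lambda_\beta$ and~$\rho_\beta$ are eventually in~$C_{p_\beta}$.
  Lemma~\ref{lemma.cluster} provides a cluster point in~$B_\alpha$, and that
  point is in~$E_F$.
  So $B_\alpha$~is thick.

  \smallskip
  Next assume that $B_\alpha$ is thick and take $\orpr uv\in B_\alpha$.
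  Apart from $\orpr uv$ and~$\orpr vu$ every member of~$B_\alpha$ omits~$u$ or
  omits~$v$.
  We can therefore choose $y_\alpha\in\{u,v\}$ such that
  $$
  B=\{\orpr ab\in B_\alpha:a\ne y_\alpha\text{ and }b\ne y_\alpha\}
  $$
  is thick.
  For $z\in B$ the pairs $\lambda_\alpha(z)$ and~$\rho_\alpha(z)$ are
  off the diagonal so, as $P$~is directed, there is~$q(z)$ such that
  $K_{q(z)}$ contains both.
  Let $p_\alpha$ be the point given by Lemma~\ref{lemma.localize} for this
  map~$q$.

  Given~$F$ choose $z_n\in B\cap E_F$ with $q(z_n)\in U_n(p_\alpha)$.
  Then $\omegaseq{z}$ is an $m$-sequence, and its images under $\lambda_\beta$
  and~$\rho_\beta$ are $p_\beta$-sequences for all $\beta\le\alpha$: for
  $\beta<\alpha$ because $z_n\in B_\alpha$, and for $\beta=\alpha$ by the choice
  of~$z_n$.
  Lemma~\ref{lemma.cluster} provides a cluster point
  in~$B_{\alpha+1}\cap E_F$, so that $B_{\alpha+1}$ is thick.
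\end{proof}

\section*{The main result}

The metrization theorem follows by comparing Lemmas~\ref{lemma.nosequence}
and~\ref{lemma.sequence}.

\begin{theorem}\label{thm.main}
  Let $P$ be a directed set with an admissible Lindel\"of topology and let $X$
  be a space with a $P$-diagonal.
  Then countably many continuous real-valued functions separate the points
  of~$X$.
  In particular, if $X$~is compact then it is metrizable.

  If the topology of~$P$ is second-countable then $X$~has a countable network.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lemma.nosequence} and~\ref{lemma.sequence} the set~$\offdiag$
  is not thick, so $E_F=\Delta$ for some countable~$F$.
  If $X$~is compact then $F$~determines an embedding of~$X$
  into~$\mathbb{R}^F$.

  Now assume that the sets~$U_n(p)$ all come from one countable
  base~$\mathcal{U}$ for~$P$.
  The family~$F$ induces a coarser separable metrizable topology~$\tau$
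  on~$X^2$; let $\mathcal{N}$ be a countable base for it.
  We claim that the sets $K[U]\cap N$, with $U\in\mathcal{U}$ and
  $N\in\mathcal{N}$, form a network for~$\offdiag$.
  Let $z\in K_p$, let $O$ be an open neighbourhood of~$z$, and let
  $\omegaseq{N}$ be a decreasing $\tau$-base at~$z$, taken from~$\mathcal{N}$.
  Suppose we can pick $z_n\in(K[U_n(p)]\cap N_n)\setminus O$ for all~$n$.
  By Lemma~\ref{lemma.cluster} this sequence has a cluster point, which lies
  outside~$O$.
  But the sequence converges to~$z$ in~$\tau$, so the cluster point must
  be~$z$.
  This contradiction proves the claim.
  If $X$~has more than one point then it is a continuous image of~$\offdiag$,
  so it has a countable network too.
\end{proof}

\begin{corollary}
  If $P$ is Tukey reducible to one of the directed sets in
  Lemma~\ref{lemma.examples}, then every space with a $P$-diagonal has a
  countable network, and every compact space with a $P$-diagonal is
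  metrizable.\qed
\end{corollary}

\begin{remark}
  Every directed set has an admissible topology, namely the one whose open sets
  are the downward closed sets.
  In that topology a sequence converges iff it is eventually bounded.
  It follows that $P$~has calibre~$(\omega_1,\omega)$ iff it has an admissible
  topology in which every uncountable set contains a one-to-one convergent
  sequence.
  The next section thus shows that the Lindel\"of property in
  Theorem~\ref{thm.main} cannot be weakened to this condition.
\end{remark}

\section*{Calibre $(\omega_1,\omega)$ is not sufficient}

We shall refine the topology of the Cantor set~$2^\omega$ in a recursion of
length~$\cee$.
The method is that of van Douwen and Wicke~\cite{vDW} and van
Douwen~\cite{vD}, in which countable sets of points are given new limit points.
We have to do this for countable families of compact sets.
Points alone lead to the weaker property of relative
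calibre~$(\omega_1,\omega)$, for which a non-metrizable example is in~\cite{GM}.

Let $L_n=(\omega+1)^n$.
Call a subset of~$2^\omega$ \emph{tame} if, with its usual topology, it is a
continuous image of some~$L_n$.
Tame sets are countable and compact.
The union of two tame sets is tame, because $L_{n+1}$ can be partitioned into
two clopen sets that both map onto~$L_m$ for all $m\le n$.

A \emph{stage} is a subset~$Z$ of~$2^\omega$ with a topology finer than the
usual one, together with, for each $y\in Z$, a tame set~$V(y)$ that is an open
neighbourhood of~$y$ in~$Z$ and inherits its usual topology from~$Z$.
A stage is a locally compact Hausdorff space, and all its compact subsets carry
their usual topology.
A stage~$Z'$ \emph{extends}~$Z$ if $Z$~is an open subspace of~$Z'$ and the
sets~$V(y)$, for $y\in Z$, are unchanged.

For each $t\in L_n$ fix a base $\langle N(t,j):j\in\omega\rangle$ of open
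neighbourhoods of~$t$.
Let
$$
\Gamma_n=C(L_n,2^\omega)\times\omega^{L_n},
$$
where the first factor has the topology of uniform convergence and the second
is a countable power of the discrete space~$\omega$.
This is a Polish space.
We say that $\orpr gb\in\Gamma_n$ is a \emph{code for~$Z$} if $g[L_n]$ is an
open subset of~$Z$ and
$$
g\bigl[N(t,b(t))\bigr]\subseteq V(g(t))\quad\text{for all }t\in L_n.
$$
Every compact subset of a nonempty stage is contained in~$g[L_n]$ for some
code~$\orpr gb$: cover it by finitely many sets~$V(y)$, let $g$ map some~$L_n$
continuously onto their union, and use continuity of~$g$ to choose~$b$.

\begin{lemma}\label{lemma.extend}
  Let $Z$ be a stage with $|Z|<\cee$ and let $D\subseteq\Gamma_n$ be a nonempty
  countable set of codes for~$Z$, without isolated points.
  Then there is a stage~$Z'$ that extends~$Z$, with $Z'\setminus Z$ countable,
  in which one compact set contains $g[L_n]$ for infinitely many
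  $\orpr gb\in D$.
\end{lemma}

\begin{proof}
  Let $Q$ be the closure of~$D$ in~$\Gamma_n$.
  For $t\in L_n$ define $e_t:Q\to2^\omega$ by $e_t(g,b)=g(t)$, and let $O_t$ be
  the open set of points of~$Q$ at which $e_t$ is locally constant.
  The set
  $$
  R_t=\{\orpr q{q'}\in Q^2:q\notin O_t\text{ and }e_t(q)=e_t(q')\}
  $$
  is closed.
  It is nowhere dense, for if it contained a nonempty open rectangle
  $A\times B$ then $e_t$ would be constant on~$A$, and so $A\subseteq O_t$.
  Apply Lemma~\ref{lemma.mycielski} to $\bigcup_tR_t$ to obtain a Cantor
  set~$T$.
  For each $t\in L_n$ and $y\in Z$ there is at most one $q\in T\setminus O_t$
  with $e_t(q)=y$.
  As $|Z|<\cee$ we can choose $\orpr gb\in T$ such that $\orpr gb\in O_t$
  whenever $g(t)\in Z$.

  Take a one-to-one sequence of codes $\orpr{g_k}{b_k}\in D$ that converges
  to~$\orpr gb$.
  By our choice of~$\orpr gb$ we have:
  \begin{itemize}
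  \item[$(\dagger)$] if $g(t)\in Z$ then $g_k(t)=g(t)$ and $b_k(t)=b(t)$ for
    all but finitely many~$k$.
  \end{itemize}
  Define $G:L_n\times(\omega+1)\to2^\omega$ by $G(t,k)=g_k(t)$ and
  $G(t,\omega)=g(t)$.
  This map is continuous, so its image~$W$ is tame; we give~$W$ its usual
  topology.
  By~$(\dagger)$ we have $W\cap Z=\bigcup_kg_k[L_n]$, which is open in~$Z$.

  We claim that for $y\in W\cap Z$ the set $V(y)\cap W$ is a neighbourhood
  of~$y$ in~$W$.
  Because $G$~is a closed map it suffices to show that every point
  of~$G^{-1}(y)$ has a neighbourhood that $G$ maps into~$V(y)$.
  If $G(t,k)=y$, with $k<\omega$, then $N(t,b_k(t))\times\{k\}$ is such a
  neighbourhood.
  If $G(t,\omega)=y$ then $(\dagger)$ gives~$k_0$ such that
  $g_k[N(t,b(t))]\subseteq V(y)$ for all $k\ge k_0$.
  As $V(y)$ is closed in~$2^\omega$ the same inclusion holds for~$g$, so we can
  take $N(t,b(t))\times[k_0,\omega]$.

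  It follows that $W\cap Z$ is open in~$W$ as well as in~$Z$.
  Moreover, $W$ and~$Z$ induce the same topology on it: for $y\in W\cap Z$ the
  set $V(y)\cap W$ is a neighbourhood of~$y$ in both spaces, and both induce the
  usual topology on that set.
  Let $Z'=Z\cup W$, and declare a set open iff its intersections with $Z$
  and~$W$ are open in $Z$ and~$W$, respectively.
  Then $Z$ and~$W$ are open subspaces of~$Z'$, and the topology of~$Z'$ is finer
  than the usual one.
  Put $V(y)=W$ for $y\in W\setminus Z$.
  The compact set~$W$ contains all~$g_k[L_n]$.
\end{proof}

\begin{lemma}\label{lemma.Y}
  There is a stage~$Y$, with underlying set~$2^\omega$, such that $\calK(Y)$ has
  calibre~$(\omega_1,\omega)$.
\end{lemma}

\begin{proof}
  Write $2^\omega=\{x_\xi:\xi<\cee\}$.
  Let $\langle\orpr{n_\xi}{D_\xi}:\xi<\cee\rangle$ list, each $\cee$~many times,
  all pairs $\orpr nD$ in which $D$~is a nonempty countable subset
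  of~$\Gamma_n$ without isolated points.
  We build stages~$Y_\xi$, for $\xi\le\cee$, each extending the earlier ones,
  with $|Y_\xi|\le|\xi|+\aleph_0$.
  Let $Y_0=\emptyset$.
  At limits take the union, with the topology generated by the earlier
  topologies.
  To obtain~$Y_{\xi+1}$ first apply Lemma~\ref{lemma.extend} to $Y_\xi$
  and~$D_\xi$, provided $D_\xi$ consists of codes for~$Y_\xi$.
  Then, if $x_\xi$ is not yet present, add it as an isolated point, with
  $V(x_\xi)=\{x_\xi\}$.
  Let $Y=Y_\cee$.

  Let $\mathcal{A}\subseteq\calK(Y)$ be uncountable, and choose for each member
  of~$\mathcal{A}$ a code for~$Y$ whose image contains it.
  If some code is chosen infinitely often then we are done.
  Otherwise uncountably many of the chosen codes lie in one~$\Gamma_n$.
  As $\Gamma_n$~is second-countable, these include a nonempty countable
  set~$D$ without isolated points.
  The images of the members of~$D$ are countable and $\cee$~has uncountable
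  cofinality, so there is~$\xi$ with $\orpr{n_\xi}{D_\xi}=\orpr nD$ such that
  $Y_\xi$ contains all these images.
  Then $D$~consists of codes for~$Y_\xi$, and hence a compact subset
  of~$Y_{\xi+1}$ contains infinitely many members of~$\mathcal{A}$.
\end{proof}

A space has a \emph{$P$-base} if every point has a neighbourhood base
$\langle O_p:p\in P\rangle$ with $O_q\subseteq O_p$ whenever $p\le q$.

\begin{theorem}\label{thm.calibre}
  There are a directed set~$P$ of calibre~$(\omega_1,\omega)$ and a compact
  space~$X$ of weight~$\cee$ that has both a $P$-diagonal and a $P$-base.
  Moreover $X$~is scattered, and its $\omega$th derived set has at most one
  point.
\end{theorem}

\begin{proof}
  Let $Y$ be as in Lemma~\ref{lemma.Y}, let $X=Y\cup\{\infty\}$ be its
  one-point compactification, and let $P=\calK(Y)\times\omega$.
  An uncountable subset of~$P$ has an uncountable subset with constant second
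  coordinate, so $P$~has calibre~$(\omega_1,\omega)$.
  The space~$Y$ is locally countable and has $\cee$~many points, so that
  $w(X)=\cee$.

  Let $d$ be the usual metric of~$2^\omega$; it is continuous on~$Y^2$.
  For $\orpr Cn\in P$ put
  $$
  K_{C,n}=\{\orpr xy\in C^2:d(x,y)\ge2^{-n}\}
          \cup(C\times\{\infty\})\cup(\{\infty\}\times C).
  $$
  These sets are compact and form an order-preserving cover of~$\offdiag$.

  The sets $X\setminus C$ provide a $P$-base at~$\infty$, and at the other
  points we index a decreasing countable base by the second coordinate.
  Finally, continuous maps between compact spaces do not increase scattered
  height.
  Hence every~$V(y)$ has finite height, and the $\omega$th derived set of~$X$
  is contained in~$\{\infty\}$.
\end{proof}

\begin{remark}
  The height of~$X$ is as small as possible: Dow and Feng~\cite{DF} proved that
  a compact scattered space of finite height is countable if it has a $P$-base
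  for some~$P$ of calibre~$(\omega_1,\omega)$.
\end{remark}

\section*{Metrizable spaces of larger weight}

In this section $\kappa$ is a cardinal of countable cofinality such that
$\kappa>2^\cee$ and $\kappa^{\aleph_0}=\kappa^+$.
Under the Singular Cardinal Hypothesis the last equality follows from the other
two conditions.

We give $\kappa$ the discrete topology and let $Y$ be the union of the
closures in~$\beta\kappa$ of the countable subsets of~$\kappa$.
This is an open subset of~$\beta\kappa$ in which every countable set has compact
closure.
Every $y\in Y$ has a compact open neighbourhood $V(y)\subseteq Y$ of cardinality
at most~$2^\cee$, and $|Y|\le\kappa^{\aleph_0}\cdot2^\cee=\kappa^+$.
Let $X=Y\cup\{\infty\}$ be the one-point compactification of~$Y$.
This is the Stone space of the algebra of countable and co-countable subsets
of~$\kappa$, so that $w(X)=\kappa^{\aleph_0}=\kappa^+$.

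\begin{lemma}\label{lemma.pieces}
  The set $\offdiag$ is the union of $\kappa$~many sets~$G$ with the property
  that the closure in~$X^2$ of every countable subset of~$G$ misses~$\Delta$.
\end{lemma}

\begin{proof}
  The sets $Y\times\{\infty\}$ and $\{\infty\}\times Y$ have this property.
  Let $\prec$ well-order~$Y$ in type at most~$\kappa^+$.
  By symmetry it suffices to deal with $\{\orpr ya\in Y^2:y\prec a\}$.
  Each point has at most~$\kappa$ predecessors, so this set is the union of
  $\kappa$~many sets~$H$ on which the second coordinate is one-to-one.
  For such an~$H$ and $z=\orpr ya\in H$ let
  $$
  \Phi(z)=\{\orpr{y'}{a'}\in H\setminus\{z\}:a'\in V(y)\cup V(a)\}.
  $$
  Then $|\Phi(z)|\le2^\cee$, so by Lemma~\ref{lemma.fodor} the set~$H$ is the
  union of at most $(2^\cee)^+\le\kappa$ free sets.
  We show that each free set has the required property.

  Let $\langle\orpr{y_k}{a_k}:k\in\omega\rangle$ be a one-to-one sequence in a
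  free set.
  Choose disjoint clopen sets $A_k$ and~$B_k$ with
  $a_k\in A_k\subseteq V(a_k)$ and $y_k\in B_k\subseteq V(y_k)$.
  By freeness $a_l\notin A_k\cup B_k$ when $l\ne k$.
  The clopen sets
  $$
  O_l=A_l\setminus\bigcup_{k<l}(A_k\cup B_k)
  $$
  are therefore pairwise disjoint, $a_l\in O_l$, and $B_k\cap O_l=\emptyset$
  whenever $l\ge k$.
  Define $I\subseteq\omega$ recursively by
  $$
  k\in I\quad\text{iff}\quad y_k\notin\bigcup\{O_l:l\in I,\ l<k\},
  $$
  and let $O=\cl\bigcup_{l\in I}O_l$, where the closure is taken
  in~$\beta\kappa$.
  This set is clopen because $\beta\kappa$ is extremally disconnected.

  We have $a_k\in O$ iff $k\in I$.
  As $B_k$ misses~$O_l$ for $l\ge k$, we have $y_k\in O$ iff $y_k\in O_l$ for
  some $l\in I$ with $l<k$, that is, iff $k\notin I$.
  So every pair $\orpr{y_k}{a_k}$ has exactly one coordinate in~$O$.
  All these pairs lie in a compact subset of~$Y^2$, hence every point of their
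  closure in~$X^2$ is in~$Y^2$ and has exactly one coordinate in~$O$.
\end{proof}

\begin{theorem}\label{thm.weight}
  Let $\kappa>2^\cee$ have countable cofinality and satisfy
  $\kappa^{\aleph_0}=\kappa^+$.
  Then there are a metrizable space~$M$ of weight at most~$\kappa$ and a compact
  space of weight~$\kappa^+$ with an $M$-diagonal.
\end{theorem}

\begin{proof}
  Let $\omegaseq\kappa$ be an increasing sequence of regular cardinals with
  supremum~$\kappa$.
  Write $f<^*g$ if $f(n)<g(n)$ for all but finitely many~$n$.
  Any family $\{g_\eta:\eta<\kappa\}$ in $\prod_n\kappa_n$ is $<^*$-bounded: use
  $g(n)=\sup\{g_\eta(n)+1:\eta<\kappa_{n-1}\}$ for $n\ge1$.
  So there is a set $S\subseteq\prod_n\kappa_n$ that is well-ordered by~$<^*$
  in type~$\kappa^+$.
  We regard~$S$ as a subspace of the $\omega$th power of the discrete
  space~$\kappa$; it is metrizable, of weight at most~$\kappa$.
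  On a compact subset of~$S$ the relation~$<^*$ is a Borel well-order, so by
  Lemma~\ref{lemma.rank} all compact subsets of~$S$ are countable.

  Take $X$ as above and let $\langle G_i:i<\kappa\rangle$ list the sets from
  Lemma~\ref{lemma.pieces}.
  Choose an injection $j:\offdiag\to S$ and let $M=S\times\kappa$.
  For $L\in\calK(M)$ let $K_L$ be the closure in~$X^2$ of
  $$
  \bigcup_{i<\kappa}\{z\in G_i:\orpr{j(z)}i\in L\}.
  $$
  Only finitely many terms of this union are nonempty, and each is countable.
  So $K_L$ is a compact subset of~$\offdiag$.
  The family $\langle K_L:L\in\calK(M)\rangle$ is order-preserving, and
  $z\in K_{\{\orpr{j(z)}i\}}$ whenever $z\in G_i$.
\end{proof}

\begin{remark}
  Some questions remain.
  We do not know whether the conclusion of Theorem~\ref{thm.weight} can be
  obtained, for some~$\kappa$, in ZFC.
  Nor do we have a characterization of the directed sets~$P$ for which compact
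  spaces with a $P$-diagonal are metrizable.
  In particular we do not know whether it suffices that every uncountable subset
  of~$P$ have an \emph{uncountable} bounded subset.
  That condition implies countable tightness~\cite{DF}, and a counterexample
  would be a non-metrizable compact space with a small diagonal.
\end{remark}

\end{document}
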